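\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Pp{{\mathcal P}_p(B)}

\begin{document}

\title[Euler-type approximation: A short proof]{A short proof of the convergence of Euler-type schemes to the invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alfonsi, Bally and Kohatsu-Higa on the approximation, by schemes with decreasing steps, of the invariant measure of a flow on the Wasserstein space. The point is that the error term in their coupling condition vanishes for the flow when the time grid is refined. The flow is thus a strict contraction, its invariant measure is given by the Banach fixed point theorem, and the scheme is compared with this fixed point through one scalar recursion. We recover their rate for the scheme in all cases and improve their rate for the flow. We also show that their continuity and moment assumptions can be removed.
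\end{abstract}

\maketitle

\section{Introduction}

Schemes with decreasing time steps have been used to compute invariant measures since the work of Lamberton and Pag\`es~\cite{LP}. For diffusions, Wasserstein bounds on the law of such a scheme can be found in Durmus and Moulines~\cite{DuMo} and Pag\`es and Panloup~\cite{PaPa}. More recently, general conditions have been proposed that cover many dynamics at once. Schuh and Souttar~\cite{ScSo} deduce uniform in time error bounds from a contraction property, a finite time estimate and a uniform control of the approximation. Alfonsi, Bally and Kohatsu-Higa~\cite{ABKH} treat decreasing steps for flows on the Wasserstein space, including those of McKean-Vlasov and Boltzmann type equations. Their work is continued by Alfonsi et al.~\cite{ABCKH}, who study occupation measures of law-dependent chains.

The present paper is concerned with the main theorem of~\cite{ABKH}, Theorem~2.4 there. It involves a time homogeneous flow $\theta$ and a one step scheme $\Theta$. The assumption is that a step of length $r$ multiplies $W_p^p$ by at most $1-b_*r$, up to an error of order $r^{1+\varepsilon}$, both when $\theta$ is compared with itself and when it is compared with $\Theta$. The conclusion is that $\theta$ has a unique invariant measure $\nu$, which is approached in $W_p^p$ at rate $e^{-(b_*\wedge\varepsilon)t}$ by the flow and at rate $n^{-(b_*\wedge\varepsilon)}$ by the scheme with steps $\gamma_n=1/(a+n)$. When $b_*=\varepsilon$, these rates are multiplied by $1+t$ and $1+\ln(n+1)$ respectively.

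The only proof that we know is the original one. It compares two moving trajectories on a grid with decreasing steps, first to bound their distance and then to control it by the sums $\sum_{k\le n}e^{-b_*(t_n-t_k)}\gamma_k^{1+\varepsilon}$ \cite[Lemma~2.6]{ABKH}. These sums are estimated (Lemma~2.7), the estimate is transferred to continuous time (Corollary~2.12), and $\nu$ is constructed as a limit whose invariance comes from the continuity of the flow (Proposition~2.14). The error of the scheme is finally split into two parts (Theorem~2.15). The related convergence result for marginal laws in~\cite{ABCKH} takes a bound on the same sums, and a bound on the moments, among its hypotheses.

Our observation is that the flow does not depend on the grid, so that nothing forces us to study it with the steps of the scheme. If we cut $[0,t]$ into $n$ equal parts, the errors add up to $O(n^{-\varepsilon})$, and in the limit
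\begin{equation}\label{contraction}
W_p^p(\theta_{0,t}(\mu^1),\theta_{0,t}(\mu^2))\le e^{-b_*t}\,W_p^p(\mu^1,\mu^2).
\end{equation}
The Banach fixed point theorem then gives $\nu$, with the better rate $e^{-b_*t}$. For the scheme, we use the coupling condition with $\nu$ as one of the two measures. Since $\nu$ does not move, this is a closed recursion for the error, which we solve without any preliminary bound on the scheme.

The tools are classical. Removing errors of order $r^{1+\varepsilon}$ by refining a grid is the uniqueness argument of the sewing lemma~\cite{FdLP}; a passage to the limit along uniform grids also serves in~\cite[Appendix~C]{ABKH} to check the coupling condition for a Boltzmann equation. The use of the fixed point theorem for contractive semigroups is recalled for instance in~\cite[Section~1]{ScSo}. The direct comparison with the stationary dynamics is the method of~\cite[Theorem~5]{DuMo} for the Langevin algorithm, and the resulting recursion is of the type studied by Chung~\cite{Chung}. What we add is that the hypotheses of~\cite{ABKH} already imply~\eqref{contraction}, which makes this route available. Apart from the fixed point theorem, the only result that we use without proof is that the Wasserstein space is a complete metric space.

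The paper is organized as follows. Section~\ref{sec_main} contains the statement and its entire proof. The other two sections are complements. Section~\ref{sec_bounded} shows that the moment assumption is redundant, and Section~\ref{sec_example} gives an example in which the rates are attained.

\section{Framework and main results}\label{sec_main}

We keep the setting of~\cite{ABKH}. Let $(B,d)$ be a complete separable metric space, $x_0\in B$ and $p\ge1$. Let $\Pp$ be the set of probability measures $\mu$ on $B$ such that $\|\mu\|_p^p:=\int_B d(x,x_0)^p\mu(dx)<\infty$. With the $p$-Wasserstein distance $W_p$, it is a complete metric space~\cite[Theorem~6.18]{Villani}. We have $\|\mu\|_p=W_p(\mu,\delta_{x_0})$, and we set
\[
\Gamma_p(\mu^1,\mu^2)=1+\|\mu^1\|_p^p+\|\mu^2\|_p^p.
\]

By a family of operators $\Theta$ we mean maps $\Theta_{s,t}:\Pp\to\Pp$, $0\le s\le t$, with $\Theta_{s,s}$ the identity. Its iterates along a grid $\pi=\{t_0<t_1<\cdots\}$ are
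\[
\Theta^\pi_{t_0,t_n}=\Theta_{t_{n-1},t_n}\circ\cdots\circ\Theta_{t_0,t_1}.
\]
A family $\theta$ is a time homogeneous flow if $\theta_{s,t}\circ\theta_{r,s}=\theta_{r,t}$ and $\theta_{s,t}=\theta_{0,t-s}$ for $r\le s\le t$. We then write $\theta_t=\theta_{0,t}$, so that
\begin{equation}\label{commute}
\theta_t\circ\theta_r=\theta_{t+r}=\theta_r\circ\theta_t,\qquad r,t\ge0.
\end{equation}
A measure $\nu\in\Pp$ is invariant if $\theta_t(\nu)=\nu$ for all $t\ge0$.

\begin{definition}
Let $b_*,\varepsilon>0$. Two families $\Theta^1,\Theta^2$ are $(p,b_*,\varepsilon)$-coupled if there are $C_*>0$ and $h\in(0,1)$ such that
\begin{equation}\label{coupling}
\begin{split}
W_p^p(\Theta^1_{s,t}(\mu^1),\Theta^2_{s,t}(\mu^2))\le{}&(1-b_*(t-s))W_p^p(\mu^1,\mu^2)\\
&+C_*\Gamma_p(\mu^1,\mu^2)(t-s)^{1+\varepsilon}
\end{split}
\end{equation}
whenever $0\le t-s\le h$ and $\mu^1,\mu^2\in\Pp$. A family that is coupled with itself is called self-coupled.
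\end{definition}

In~\cite[Definition~2.3]{ABKH}, a family is called $p$-bounded if its iterates from any given $\mu$ have bounded $p$-moments, uniformly over the grids with small decreasing steps. For a time homogeneous flow, $\theta^\pi_{t_0,t_n}=\theta_{t_n-t_0}$ and $t_n-t_0$ can take any positive value, so that $p$-boundedness reads
\begin{equation}\label{bounded}
\sup_{t\ge0}\|\theta_t(\mu)\|_p<\infty\qquad\text{for all }\mu\in\Pp.
\end{equation}

\begin{theorem}\label{th_main}
Let $\theta$ be a time homogeneous flow which is $p$-bounded and $(p,b_*,\varepsilon)$ self-coupled.

\textbf{A.} The flow has a unique invariant measure $\nu\in\Pp$, and
\begin{equation}\label{rate_flow}
W_p^p(\theta_{s,t}(\mu),\nu)\le e^{-b_*(t-s)}\,W_p^p(\mu,\nu),\qquad \mu\in\Pp,\ s\le t.
\end{equation}

\textbf{B.} Suppose that $\theta$ is $(p,b_*,\varepsilon)$-coupled with a family $\Theta$. Given $a,s\ge0$, let $\pi$ be the grid $t_n=s+\gamma_1+\dots+\gamma_n$ with $\gamma_n=\frac1{a+n}$. For each $\mu\in\Pp$, there is $A\in\R_+$ such that
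\begin{equation}\label{rate_scheme}
W_p^p(\Theta^\pi_{s,t_n}(\mu),\nu)\le A\,n^{-(b_*\wedge\varepsilon)}\big(1+\mathbf 1_{b_*=\varepsilon}\ln(n+1)\big),\qquad n\ge1.
\end{equation}
\end{theorem}

This contains~\cite[Theorem~2.4]{ABKH}, where the maps $\theta_{s,t}$ are moreover assumed to be continuous and the exponent in~\eqref{rate_flow} is $b_*\wedge\varepsilon$.

\subsection{Coupling on a uniform grid}

\begin{lemma}\label{lem_contraction}
A time homogeneous flow which is $p$-bounded and $(p,b_*,\varepsilon)$ self-coupled satisfies~\eqref{contraction} for all $t\ge0$ and $\mu^1,\mu^2\in\Pp$.
\end{lemma}

\begin{proof}
By~\eqref{bounded}, $G=\sup_{v\ge0}\Gamma_p(\theta_v(\mu^1),\theta_v(\mu^2))$ is finite. Take $n$ so large that $r=t/n\le h$, and let $d_k=W_p^p(\theta_{kr}(\mu^1),\theta_{kr}(\mu^2))$. From~\eqref{coupling} we get $d_k\le e^{-b_*r}d_{k-1}+C_*Gr^{1+\varepsilon}$, and after $n$ steps
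\[
W_p^p(\theta_t(\mu^1),\theta_t(\mu^2))\le e^{-b_*t}W_p^p(\mu^1,\mu^2)+C_*G\,t^{1+\varepsilon}n^{-\varepsilon}.
\]
It remains to let $n\to\infty$.
\end{proof}

\subsection{Invariant measure}

\begin{proof}[Proof of Theorem~\ref{th_main}~A]
By Lemma~\ref{lem_contraction}, $\theta_1$ is a strict contraction of the complete space $(\Pp,W_p)$, so it has a unique fixed point $\nu$. By~\eqref{commute}, $\theta_t(\nu)$ is also a fixed point of $\theta_1$, whence $\theta_t(\nu)=\nu$ for all $t$. Conversely, any invariant measure is fixed by $\theta_1$ and thus equals $\nu$. Taking $\mu^2=\nu$ in~\eqref{contraction} gives~\eqref{rate_flow}.
\end{proof}

\subsection{Convergence of the scheme}

\begin{proof}[Proof of Theorem~\ref{th_main}~B]
Here $C_*$ and $h$ are the constants of the coupling between $\theta$ and $\Theta$. Let $\mu_n=\Theta^\pi_{s,t_n}(\mu)$ and $u_n=W_p^p(\nu,\mu_n)$. The triangle inequality gives $\|\mu_n\|_p^p\le2^{p-1}(\|\nu\|_p^p+u_n)$, so that
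\[
C_*\Gamma_p(\nu,\mu_n)\le K(1+u_n)\qquad\text{with }K=2^pC_*(1+\|\nu\|_p^p).
\]
Let $N\ge0$ be the number of steps larger than $h$. For $n>N$, we apply~\eqref{coupling} on $[t_{n-1},t_n]$ to the pair $(\nu,\mu_{n-1})$. Since $\nu$ is invariant and $1+x\le e^x$, we obtain
\[
u_n\le e^{-b_*\gamma_n+K\gamma_n^{1+\varepsilon}}u_{n-1}+K\gamma_n^{1+\varepsilon}.
\]
Set $w_n=\gamma_{n+1}^{-b_*}u_n$. As $\gamma_n/\gamma_{n+1}=1+\gamma_n\le\min(e^{\gamma_n},2)$, it follows that
\[
w_n\le e^{K\gamma_n^{1+\varepsilon}}w_{n-1}+2^{b_*}K\gamma_n^{1+\varepsilon-b_*}.
\]
We iterate this inequality. With $S=\sum_{k\ge1}\gamma_k^{1+\varepsilon}<\infty$, we get
\begin{equation}\label{explicit}
u_n\le e^{KS}\,\gamma_{n+1}^{b_*}\Big(w_N+2^{b_*}K\sum_{k=1}^n\gamma_k^{1+\varepsilon-b_*}\Big),\qquad n\ge N.
\end{equation}
Since $\frac1{(a+1)k}\le\gamma_k\le\frac1k$, we have $\gamma_{n+1}^{b_*}\le n^{-b_*}$, and the sum in~\eqref{explicit} is $O(1)$ if $b_*<\varepsilon$, $O(\ln(n+1))$ if $b_*=\varepsilon$, and $O(n^{b_*-\varepsilon})$ if $b_*>\varepsilon$. This proves~\eqref{rate_scheme}, after enlarging $A$ to cover the finitely many $n<N$.
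\end{proof}

\begin{remark}
If $\gamma_1\le h$, then $N=0$ and $w_0=(a+1)^{b_*}W_p^p(\mu,\nu)$. In this case~\eqref{explicit} gives $A\le C(1+\|\mu\|_p^p)$ with $C$ independent of $\mu$. In~\cite[Remark~2.16]{ABKH}, such a bound is obtained under an additional Foster-Lyapunov condition.
\end{remark}

\section{Using self-coupling to prove $p$-boundedness}\label{sec_bounded}

Assumption~\eqref{bounded} was only used in the first line of the proof of Lemma~\ref{lem_contraction}. We now show that it can be dropped from this lemma and from Theorem~\ref{th_main}. No regularity of $t\mapsto\theta_t(\mu)$ is needed for this.

\begin{proposition}\label{prop_bounded}
Every $(p,b_*,\varepsilon)$ self-coupled time homogeneous flow is $p$-bounded.
\end{proposition}

\begin{proof}
We decrease $h$ so that $b_*h\le1$ and $C_*h^\varepsilon\le b_*/2$, and we write $o=\delta_{x_0}$. For $r\in[0,h]$ and $\mu\in\Pp$, \eqref{coupling} gives $W_p^p(\theta_r(\mu),\theta_r(o))\le(1-b_*r/2)\|\mu\|_p^p+1$, and thus
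\begin{equation}\label{one_step}
\big|\,\|\theta_r(\mu)\|_p-\|\theta_r(o)\|_p\,\big|\le(1-b_*r/2)^{1/p}\|\mu\|_p+1.
\end{equation}
Let $q=(1-b_*h/2)^{1/p}<1$ and $R=(1+\|\theta_h(o)\|_p)/(1-q)$. Iterating~\eqref{one_step} with $r=h$, we get
\begin{equation}\label{skeleton}
\|\theta_{kh}(\mu)\|_p\le q^k\|\mu\|_p+R,\qquad k\ge0,\ \mu\in\Pp.
\end{equation}
For $r\in[0,h]$, we use~\eqref{one_step} with $\mu=\theta_{kh}(o)$, then~\eqref{commute} and~\eqref{skeleton}:
\[
\|\theta_r(o)\|_p\le\|\theta_{kh}(\theta_r(o))\|_p+\|\theta_{kh}(o)\|_p+1\le q^k\|\theta_r(o)\|_p+2R+1.
\]
Letting $k\to\infty$ yields $\|\theta_r(o)\|_p\le2R+1$. Finally, for $t=kh+r$ with $r\in[0,h]$, \eqref{one_step} and~\eqref{skeleton} give
\[
\|\theta_t(\mu)\|_p\le\|\theta_r(o)\|_p+\|\theta_{kh}(\mu)\|_p+1\le\|\mu\|_p+3R+2.\qedhere
\]
\end{proof}

\begin{remark}
We can now compare self-coupling with the contractivity assumption of Schuh and Souttar~\cite[General assumptions~1~(1)]{ScSo}. For the distance $W_p$, the latter asks for some $\lambda>0$ such that
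\[
W_p(\theta_t(\mu^1),\theta_t(\mu^2))\le e^{-\lambda t}W_p(\mu^1,\mu^2),\qquad t\ge0,\ \mu^1,\mu^2\in\Pp.
\]
It implies $(p,b_*,\varepsilon)$ self-coupling for all $b_*\in(0,p\lambda)$ and $\varepsilon>0$, because $e^{-p\lambda r}\le1-b_*r$ for small $r$. In~\cite[Remark~2.17]{ABKH}, self-coupling is presented as strictly weaker. For time homogeneous flows, however, Proposition~\ref{prop_bounded} and Lemma~\ref{lem_contraction} give the converse, with $\lambda=b_*/p$. The error term in~\eqref{coupling} remains convenient for checking the condition, and it is needed for the scheme.
\end{remark}

\section{An example with sharp rates}\label{sec_example}

The Ornstein-Uhlenbeck process is used in~\cite[Appendix~B]{ABKH} to show that the rates are almost optimal. The following deterministic variant attains them exactly, including the logarithm.

Take $B=\R$, $x_0=0$, $p=1$, $b_*>0$ and $\varepsilon\in(0,1]$. With $r=t-s$, let $\theta_{s,t}(\mu)$ and $\Theta_{s,t}(\mu)$ be the images of $\mu$ by $x\mapsto e^{-b_*r}x$ and $x\mapsto e^{-b_*r}x+r^{1+\varepsilon}$ respectively. For $r\le1$ we have $e^{-b_*r}\le1-b_*r+\frac12b_*^2r^{1+\varepsilon}$. Since $W_1\le\Gamma_1$, both pairs $(\theta,\theta)$ and $(\theta,\Theta)$ satisfy~\eqref{coupling} with $C_*=1+b_*^2/2$. The invariant measure is $\nu=\delta_0$, and~\eqref{rate_flow} is an equality. Moreover, $t_n-t_k\le\ln(\gamma_k/\gamma_n)$ for $1\le k\le n$, so that
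\[
W_1(\Theta^\pi_{s,t_n}(\delta_0),\nu)=\sum_{k=1}^ne^{-b_*(t_n-t_k)}\gamma_k^{1+\varepsilon}\ge\gamma_n^{b_*}\sum_{k=1}^n\gamma_k^{1+\varepsilon-b_*}.
\]
This lower bound has the order of the right hand side of~\eqref{rate_scheme} in each of the cases $b_*<\varepsilon$, $b_*=\varepsilon$ and $b_*>\varepsilon$.

\begin{thebibliography}{ABCKH26}

\bibitem[ABCKH26]{ABCKH}
A.~Alfonsi, V.~Bally, L.~Caramellino, and A.~Kohatsu-Higa.
Ergodic approximation for the invariant distribution: An abstract framework for law-dependent dynamics.
arXiv:2606.28067, 2026.

\bibitem[ABKH25]{ABKH}
A.~Alfonsi, V.~Bally, and A.~Kohatsu-Higa.
Euler-type approximation for the invariant measure: An abstract framework.
arXiv:2509.03971, 2025.

\bibitem[Chu54]{Chung}
K.~L. Chung.
On a stochastic approximation method.
\emph{Ann. Math. Statist.}, 25(3):463--483, 1954.

\bibitem[DM19]{DuMo}
A.~Durmus and \'E.~Moulines.
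High-dimensional Bayesian inference via the unadjusted Langevin algorithm.
\emph{Bernoulli}, 25(4A):2854--2882, 2019.

\bibitem[FdLP06]{FdLP}
D.~Feyel and A.~de La Pradelle.
Curvilinear integrals along enriched paths.
\emph{Electron. J. Probab.}, 11:860--892, 2006.

\bibitem[LP02]{LP}
D.~Lamberton and G.~Pag\`es.
Recursive computation of the invariant distribution of a diffusion.
\emph{Bernoulli}, 8(3):367--405, 2002.

\bibitem[PP23]{PaPa}
G.~Pag\`es and F.~Panloup.
Unadjusted Langevin algorithm with multiplicative noise: Total variation and Wasserstein bounds.
\emph{Ann. Appl. Probab.}, 33(1):726--779, 2023.

\bibitem[SS24]{ScSo}
K.~Schuh and I.~Souttar.
Conditions for uniform in time convergence: applications to averaging, numerical discretisations and mean-field systems.
arXiv:2412.05239, 2024.

\bibitem[Vil09]{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, Berlin, 2009.

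\end{thebibliography}

\end{document}
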